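\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\sC{\mathcal{C}}
\newcommand\tsC{\tilde{\mathcal{C}}}
\newcommand\sD{\mathcal{D}}
\newcommand\sN{\mathcal{N}}
\newcommand\sO{\mathcal{O}}
\newcommand\sP{\mathcal{P}}
\newcommand\sQ{\mathcal{Q}}
\newcommand\sS{\mathcal{S}}
\newcommand\fS{\mathfrak{S}}
\newcommand\su{\mathfrak{su}}
\newcommand\PU{\operatorname{PU}}
\newcommand\GL{\operatorname{GL}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\diag{\operatorname{diag}}
\newcommand\id{\mathrm{id}}
\newcommand\fc{\mathrm{fc}}

\begin{document}

\title[Jet counting and transversality]
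{Jet Counting, Rank-One PU(2) Monopoles, and Transversality for Every Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This article gives a short proof of the transversality theorem for the
$\PU(2)$ monopole equations due to Feehan \cite[Theorem 1.3]{F} and,
independently, to Teleman \cite[Theorem 3.19]{T}: see Theorem
\ref{thm:main}. Their proofs vary the Riemannian metric and the Clifford
map. Ours varies neither, and so it also shows that the metric can be
prescribed.

The theorem is a basic step in the program of Pidstrigach and Tyurin
\cite{PT2}, in which the moduli space of $\PU(2)$ monopoles serves as a
cobordism relating Donaldson and Seiberg--Witten invariants. The usual
Sard--Smale argument proves transversality at monopoles whose spinor has
rank two. The difficulty lies with the irreducible monopoles whose spinor
has rank one, which do occur on K\"ahler surfaces \cite[\S 3.1]{T}. We
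exclude them for generic parameters by counting Taylor coefficients at a
point.

\subsection{PU(2) monopoles}
\label{subsec:setup}
Let $(X,g)$ be a closed, connected, oriented, smooth Riemannian
four-manifold. Fix a spin$^c$ structure $(\rho,W^+,W^-)$, a unitary
connection on $\det W^+$, and a Hermitian line bundle with a unitary
connection $A_e$. Let $E$ be a Hermitian two-plane bundle with this line
bundle as its determinant. We extend $g$ and $\rho$ complex-linearly to
complex one-forms. Then $\rho(\beta)^2=-g(\beta,\beta)$ on $W^+\oplus W^-$,
and
\begin{equation}
\label{eq:rho}
\rho:T^*X\otimes\CC\to\Hom_\CC(W^+,W^-)
\end{equation}
is an isomorphism.

Fix $k\ge2$. Let $\tsC$ be the space of $L^2_k$ pairs $(A,\Phi)$, where $A$
is a unitary connection on $E$ inducing $A_e$ and $\Phi$ is a section of
$W^+\otimes E$. The gauge group consists of the $L^2_{k+1}$ unitary
automorphisms of $E$ with constant determinant. A pair is \emph{reducible}
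if $E$ has an $A$-parallel line subbundle. Its \emph{rank} is the largest
rank of the maps $\Phi(x):(W^+_x)^*\to E_x$. We write $\tsC^{*,0}$ for the
set of irreducible pairs with $\Phi\not\equiv0$, and $\tsC^{*,\natural}$
for the set of irreducible pairs of rank two. Dropping the tilde denotes
the quotient by the gauge group.

The parameters are those of \cite{F}:
\[
p=(f,\tau,\vartheta)\in\sP:=
C^\infty(\GL^+(T^*X))\times C^\infty(\GL(\Lambda^+))\times\Omega^1(X,\CC).
\]
A \emph{monopole} for $p$ is a zero of the map
\begin{equation}
\label{eq:S}
\fS_p(A,\Phi):=
\begin{pmatrix}
(f(F_A))^+-\tau\mu(\Phi)\\
\sD_{A,f}\Phi+\rho(f(\vartheta))\Phi
\end{pmatrix},
\end{equation}
which takes values in
$L^2_{k-1}(\Lambda^+\otimes\su(E))\oplus L^2_{k-1}(W^-\otimes E)$. Here
$F_A$ is the trace-free part of the curvature, and
$\mu(\Phi):=\rho^{-1}(\Phi\otimes\Phi^*)_{00}$, where the subscript denotes
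the component in $\su(W^+)\otimes\su(E)$. The Dirac operator is
$\sD_{A,f}=\sum_i\rho(f(dx^i))\nabla_{A,\partial_i}$. The connection on
$W^+$ may be the spin$^c$ connection for $(f^*g,\rho\circ f)$ or one fixed
unitary connection. Both conventions appear in \cite{F}; by \eqref{eq:rho}
they differ by a translation of $\vartheta$, and our proof applies to
either. A monopole is \emph{regular} if the derivative of $\fS_p$ there is
surjective. The moduli space $M^{*,0}_{W,E}(p)$ is the zero set of $\fS_p$
in $\sC^{*,0}$.

Replacing $(g,\rho,\tau)$ by $(f^*g,\rho\circ f,f^{-1}\tau f)$ turns the
equations for $p$ into equations with $f=\id$. Thus, \emph{whenever $f$ is
held fixed, we may assume that $f=\id$}. (That $f$ preserves orientation is
implicit in \cite{F}. If it does not, this replacement also reverses the
orientation of $X$, and everything below holds for the reversed
orientation.)

Besides the Sard--Smale theorem \cite{S}, we quote three standard facts.
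\begin{enumerate}
\item[(A)] \emph{Elliptic regularity} \cite[\S 3]{FL}. Every monopole is
gauge equivalent to a smooth one.
\item[(B)] \emph{Slices and index} \cite[Propositions 2.8 and 2.28]{FL}.
The set $\tsC^{*,0}$ is open, and $\sC^{*,0}$ is a second countable,
Hausdorff Hilbert manifold. The map $\fS_p$ defines a smooth section of a
Hilbert bundle over $\sC^{*,0}$, whose linearization at each zero is
Fredholm of index
\begin{equation}
\label{eq:dim}
\begin{split}
d={}&-2p_1(\su(E))-\tfrac32(e(X)+\sigma(X))\\
&+\tfrac12p_1(\su(E))
+\tfrac12\bigl((c_1(W^+)+c_1(E))^2-\sigma(X)\bigr)-1.
\end{split}
\end{equation}
\item[(C)] \emph{Aronszajn's theorem} \cite[Remark 3, p.~248]{A}. Suppose
that a smooth section of a vector bundle over $X$ is annihilated by a
second-order operator with smooth coefficients and principal symbol
$|\zeta|^2\,\id$. If the section vanishes to infinite order at a point,
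then it vanishes identically.
\end{enumerate}

\subsection{Statement of results}
A set is of the \emph{first category} if it is a countable union of closed
sets with empty interior. In each parameter space considered here, the
complement of such a set is dense by Baire's theorem.

\begin{thm}
\label{thm:main}
There is a first-category subset $\sP_\fc\subset\sP$ with the following
property. For every $p\in\sP-\sP_\fc$ and every $E$, all monopoles in
$\tsC^{*,0}$ are regular and have rank two, and $M^{*,0}_{W,E}(p)$ is a
smooth manifold of the expected dimension \eqref{eq:dim}.

Moreover, for every $f$, the set
$\{(\tau,\vartheta):(f,\tau,\vartheta)\in\sP_\fc\}$ is of the first
category in $C^\infty(\GL(\Lambda^+))\times\Omega^1(X,\CC)$.
\end{thm}

The first paragraph contains \cite[Theorem 1.3]{F}. The second paragraph
says that $f$ need not be generic. The new ingredient is the following
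result, in which only the imaginary part of $\vartheta$ varies; this
amounts to varying the connection on $\det W^+$.

\begin{thm}
\label{thm:rankone}
Fix $f$, any $\tau\in C^\infty(\End(\Lambda^+))$, and any
$\vartheta_0\in\Omega^1(X,\CC)$. For all $\eta$ outside a first-category
subset of $\Omega^1(X,\RR)$, and for all $E$, every smooth rank-one
monopole for $(f,\tau,\vartheta_0+i\eta)$ is reducible.
\end{thm}

\subsection{Outline of the proof and of the article}
The proof has two steps.
\begin{enumerate}
\item For a dense set of $(\tau,\vartheta)$, the irreducible monopoles of
rank two are regular (\S\ref{sec:two}).
\item For a dense set of $\vartheta$, there are no irreducible monopoles of
rank one (\S\ref{sec:one}).
\end{enumerate}
The idea of the second step is as follows. A rank-one spinor lies in
$W^+\otimes L$ for a line subbundle $L\subset E$. If $A$ is irreducible,
then the second fundamental form $b$ of $L$ is non-zero somewhere. The
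Dirac equation forces $b$ to be a null covector, and $b$ then determines
the spinor up to a complex factor. As a result the curvature equation
becomes an evolution equation with \emph{three} freely chosen real
functions. The rest of the Dirac equation expresses the \emph{four}
components of $\eta$ in terms of its solution. Three functions have too
few Taylor coefficients to account for those of four, so $\eta$ is not
generic.

\subsection{Other approaches to transversality}
Feehan and Leness \cite{FL} obtain transversality after adding holonomy
perturbations to the equations. For the equations \eqref{eq:S}, the
division into the two steps above is that of \cite{F} and \cite{T}. The
argument of \S\ref{sec:two} is also theirs, and is included to keep the
proof complete. Both authors bring in the second fundamental form $b$.
Teleman \cite[\S\S 1 and 3.1]{T} pointed out that a non-zero complex
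covector can annihilate a non-zero spinor, a possibility overlooked in
\cite{PT1}. He also stressed that the exceptional solutions satisfy an
overdetermined system.

For the second step, Feehan varies $f$ and studies a period map into a
space of Fredholm operators. This requires Banach flag manifolds, three
successive stabilizations, and the unique continuation theorem for
reducible monopoles \cite[Theorem 5.11]{FL}, which rests on the
Agmon--Nirenberg theorem. Teleman also varies the Clifford map. He shows
that the rank-one locus has infinite codimension in the parametrized moduli
space, and encloses it locally in manifolds of negative index over the
parameter space. Here these constructions are replaced by a
finite-dimensional count, and the only unique continuation theorem used is
(C). Both authors observe that zeroth-order perturbations do not appear to
give transversality at rank-one solutions. We do not need them to, since
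they already make those solutions disappear.

Counting jets to detect an overdetermined problem is a classical idea; see
\cite{BDE} for an example, and \cite{KM} for a generic non-existence
theorem expressed through the jet of the data at one point. The two devices
that we use to handle $C^\infty$ parameters are also familiar. A Banach
space of smooth perturbations goes back to Floer \cite{Fl}, and the
exhaustion of the bad parameters by closed sets goes back to Taubes (see
\cite[Chapter 3]{MS}).

\section{Transversality at rank-two monopoles}
\label{sec:two}
In this section $E$ and $f$ are fixed, and we take $f=\id$. Our goal is:

\begin{thm}
\label{thm:ranktwo}
The parameters $(\tau,\vartheta)$ for which every monopole in
$\tsC^{*,\natural}$ is regular form a dense set.
\end{thm}

\subsection{The parametrized moduli space}
Let $q_0=(\tau,\vartheta)$ be any parameter. The Fr\'echet space
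$\sQ:=C^\infty(\End(\Lambda^+))\times\Omega^1(X,\CC)$ is separable. By
rescaling a dense sequence, we obtain $q_1,q_2,\ldots\in\sQ$ which tend to
zero and have dense span. Then $q(z):=q_0+\sum_{j\ge1}z_jq_j$ defines a
continuous affine map $\ell^1\to\sQ$. Let $\sO\subset\ell^1$ be a ball
about $0$ on which the first component of $q(z)$ is invertible.

\begin{prop}
\label{prop:param}
The smooth map $(z,A,\Phi)\mapsto\fS_{q(z)}(A,\Phi)$ has surjective
derivative at each of its zeros in $\sO\times\tsC^{*,\natural}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:ranktwo}, given Proposition
\ref{prop:param}]
By (B) and the proposition, the zero set in $\sO\times\sC^{*,\natural}$ is
a second countable Banach manifold, and its projection to $\sO$ is
Fredholm. A point $z$ is a regular value exactly when all monopoles for
$q(z)$ in $\tsC^{*,\natural}$ are regular. By the Sard--Smale theorem there
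are regular values $z$ tending to $0$, and then $q(z)\to q_0$.
\end{proof}

\subsection{Surjectivity of the derivative}

\begin{lem}
\label{lem:linalg}
If $\Phi(x)$ has rank two, then the map
\[
(\delta\tau,\delta\vartheta)\mapsto
\bigl(-\delta\tau\,\mu(\Phi(x)),\ \rho(\delta\vartheta)\Phi(x)\bigr)
\]
from $\End(\Lambda^+_x)\oplus(T^*_xX\otimes\CC)$ to
$(\Lambda^+\otimes\su(E))_x\oplus(W^-\otimes E)_x$ is surjective.
\end{lem}

\begin{proof}
The second component is onto by \eqref{eq:rho}, since
$\Phi(x):E_x^*\to W^+_x$ is invertible. For the first, choose unitary bases
in which $\Phi(x)=r_1\phi_1\otimes\xi_1+r_2\phi_2\otimes\xi_2$ with
$r_1,r_2>0$. In terms of the Pauli matrices,
\[
4(\Phi\otimes\Phi^*)_{00}
=2r_1r_2(\sigma_1\otimes\sigma_1-\sigma_2\otimes\sigma_2)
+(r_1^2+r_2^2)\,\sigma_3\otimes\sigma_3.
\]
Hence $\mu(\Phi(x)):\su(E_x)^*\to\Lambda^+_x$ is invertible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:param}]
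By (A) we may assume that $(A,\Phi)$ is smooth. Let $T$ be the derivative
with respect to $(A,\Phi)$. It equals $d_A^+\oplus\sD_A$ up to terms of
order zero, so $TT^*$ has principal symbol
$\frac12|\zeta|^2\oplus|\zeta|^2$. Therefore $\Ker T^*$ is a
finite-dimensional space of smooth sections, complementary to the range of
$T$.

If the full derivative is not surjective, then some non-zero
$(v,\psi)\in\Ker T^*$ is orthogonal, for the real $L^2$ inner product, to
the derivative in every direction $q_j$. By density it is orthogonal to
$(-\delta\tau\,\mu(\Phi),\rho(\delta\vartheta)\Phi)$ for all
$(\delta\tau,\delta\vartheta)\in\sQ$. By Lemma \ref{lem:linalg}, $(v,\psi)$
vanishes on the non-empty open set where $\Phi$ has rank two. Applying (C)
to $\diag(2,1)\,TT^*$ gives $(v,\psi)\equiv0$, a contradiction.
\end{proof}

\section{Jets of rank-one monopoles}
\label{sec:one}
We first explain how Theorem \ref{thm:rankone} completes the proof of the
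main result.

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem
\ref{thm:rankone}]
Fix $E$. Let $S_1\subset\sP\times\tsC^{*,0}$ be the set of monopoles of
rank one, and let $S_2$ be the set of non-regular monopoles of rank two.
The map $\fS_p$ and its derivative depend continuously on $(p,A,\Phi)$,
and both regularity and the condition $\det\Phi\not\equiv0$ are open. So
$S_1$ and $S_2$ are locally closed in the metrizable space $\sP\times\tsC$,
and each is a countable union of closed sets.

Let $K_n\subset\tsC$ be the closure of the $L^2_{k+1}$ ball of radius $n$
about a fixed smooth pair. It is compact by Rellich's lemma, so the
projection $\pi:\sP\times K_n\to\sP$ is a closed map. Since $S_i$ is gauge
invariant, (A) shows that
\[
\pi(S_i)=\bigcup_n\pi\bigl(S_i\cap(\sP\times K_n)\bigr).
\]
Thus $\pi(S_i)$ is a countable union of closed subsets of $\sP$. Each of
these closed sets meets every slice $\{f=\mathrm{const}\}$ in a set with
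empty interior in that slice, by Theorem \ref{thm:rankone} and (A) when
$i=1$, and by Theorem \ref{thm:ranktwo} when $i=2$. In particular, each has
empty interior in $\sP$.

Let $\sP_\fc$ be the union of the sets $\pi(S_1)\cup\pi(S_2)$ over the
countably many isomorphism classes of $E$. It is of the first category in
$\sP$ and in every slice. For $p\notin\sP_\fc$, every monopole in
$\tsC^{*,0}$ has rank two and is regular. By (B) and the implicit function
theorem, $M^{*,0}_{W,E}(p)$ is a smooth manifold of dimension $d$.
\end{proof}

It remains to prove Theorem \ref{thm:rankone}. From now on $f=\id$, the
parameters $\tau$ and $\vartheta_0$ are fixed,
$\vartheta=\vartheta_0+i\eta$, and all monopoles are smooth.

\subsection{The line bundle of a rank-one spinor}
Let $(A,\Phi)$ be a rank-one monopole. Over $U:=\{\Phi\ne0\}$, the image of
$\Phi$ is a smooth line subbundle $L\subset E|_U$. Its \emph{second
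fundamental form} $b\in\Omega^1(U,\Hom(L,L^\perp))$ is the
$L^\perp$-component of $\nabla_A|_L$.

\begin{lem}
\label{lem:parallel}
If $b\equiv0$ on $U$, then $A$ is reducible on $X$.
\end{lem}

\begin{proof}
Let $\sS$ be the set of all sections of $E$ of the form
\[
\nabla_{A,Y_1}\cdots\nabla_{A,Y_j}\bigl(\Phi(\chi)\bigr),\qquad j\ge0,
\]
where the $Y_i$ are smooth vector fields and $\chi$ is a smooth section of
$(W^+)^*$. Since $b\equiv0$, they all take values in $L$ over $U$.

Apply (C) to $(\sD_A+\rho(\vartheta))^*(\sD_A+\rho(\vartheta))$. It shows
that $\Phi$ does not vanish to infinite order at any point. So at each
point of $X$ some member of $\sS$ is non-zero. It also follows that $U$ is
dense, and hence $\xi\wedge\xi'=0$ on all of $X$ for $\xi,\xi'\in\sS$.
Therefore $\sS$ spans a smooth line subbundle of $E$ over $X$. This
subbundle is parallel, because $\sS$ is closed under covariant
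differentiation.
\end{proof}

\subsection{Jets of solutions to an evolution equation}
Write $x=(t,y)\in\RR\times\RR^3$, and let $j^m$ denote the $m$-jet at the
origin. The next lemma is the formal part of the Cauchy--Kovalevskaya
theorem.

\begin{lem}
\label{lem:CK}
Let $G$ be a smooth map, defined on an open set, and let $m\ge1$. There is
a smooth map $\Gamma$, also defined on an open set, such that
\[
j^mu=\Gamma\bigl(j^m(u|_{t=0}),\,j^mw\bigr)
\]
whenever $u$ and $w$ are smooth vector-valued functions near the origin
satisfying
\begin{equation}
\label{eq:CK}
\partial_tu=G(x,u,\partial_yu,w,\partial_yw).
\end{equation}
\end{lem}

\begin{proof}
Apply $\partial_t^l\partial_y^\alpha$ to \eqref{eq:CK}, where
$l+|\alpha|\le m-1$. This expresses
$\partial_t^{l+1}\partial_y^\alpha u(0)$ as a smooth function of $j^mw$ and
of those entries of $j^mu$ that involve at most $l$ derivatives in $t$. The
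lemma follows by induction on $l$.
\end{proof}

\subsection{The dimension count}
Let $J^r_{x_0}$ be the space of $r$-jets of real one-forms at $x_0\in X$.
Its dimension is $4\binom{r+4}{4}$.

\begin{prop}
\label{prop:count}
Let $x_0\in X$ and $r=48$. There is a set $\sN_{x_0}\subset J^r_{x_0}$,
which is a countable union of compact sets of measure zero, with the
following property. If, for some $E$, there is a rank-one monopole for
$\vartheta_0+i\eta$ with $\Phi(x_0)\ne0$ and $b(x_0)\ne0$, then the $r$-jet
of $\eta$ at $x_0$ lies in $\sN_{x_0}$.
\end{prop}

\begin{proof}
Fix coordinates centered at $x_0$, trivializations of $W^\pm$ near $x_0$,
and a unit section of $\det E$ near $x_0$. Let $A_e$ also denote the
connection form on $\det E$ in this trivialization.

\smallskip
\emph{Step 1: the equations in a frame.}
Given a monopole as in the statement, choose a unitary frame $\xi_1,\xi_2$
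of $E$ near $x_0$ such that $\xi_1$ spans $L$ and $\xi_1\wedge\xi_2$ is the
fixed section. Then
\[
\Phi=\phi\otimes\xi_1,\qquad
\nabla_A=d+\tfrac12A_e+
\begin{pmatrix} ia&-\bar b\\ b&-ia\end{pmatrix},
\]
where $a$ is a real one-form, $b$ is a complex one-form representing the
second fundamental form, and $\phi$ is a nowhere-zero section of $W^+$. We
have $\mu(\Phi)=\nu(\phi)\otimes\diag(i,-i)$ for a fixed quadratic bundle
map $\nu:W^+\to\Lambda^+$. The diagonal and off-diagonal parts of the
curvature equation are
\begin{equation}
\label{eq:curv}
(da+i\bar b\wedge b)^+=\tau\nu(\phi),\qquad (db-2ia\wedge b)^+=0.
\end{equation}
The $\xi_2$- and $\xi_1$-components of the Dirac equation are
\begin{gather}
\rho(b)\phi=0,\label{eq:null}\\
\rho(i\eta)\phi=-\sD\phi-\rho(\vartheta_0+\tfrac12A_e+ia)\phi,
\label{eq:eta}
\end{gather}
where $\sD$ is the Dirac operator on $W^+$. Only \eqref{eq:eta} involves
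$\eta$.

\smallskip
\emph{Step 2: solving \eqref{eq:null}.}
Applying $\rho(b)$ to \eqref{eq:null} gives $g(b,b)=0$. Since
$b(x_0)\neq0$, one of the four coordinates, which we call $t$, satisfies
$g(b,dt)\ne0$ at $x_0$. Call the other three $y$. Write covectors as
$\beta=\beta_0\,dt+\beta'$, with $\beta'$ in the span of the $dy^j$. Over
the coordinate patch, consider
\[
N:=\{(x,\beta)\in T^*X\otimes\CC:\ g(\beta,\beta)=0,\ g(\beta,dt)\ne0\}.
\]
The derivative of $g(\beta,\beta)$ with respect to $\beta_0$ is
$2g(\beta,dt)\ne0$. So $N$ is a manifold on which $(x,\beta')$ are local
coordinates. At each point of $N$ the map $\rho(\beta):W^+_x\to W^-_x$ has
rank one, because $\beta\ne0$ and $\rho(\beta)^2=0$. Its kernels therefore
form a smooth line bundle over $N$.

Cover $N$, once and for all, by countably many charts on each of which
$\beta_0=B(x,\beta')$ and $\Ker\rho(\beta)=\CC\,s(x,\beta')$, for smooth
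functions $B$ and $s$. Near $x_0$ the form $b$ takes values in one of these
charts, so
\begin{equation}
\label{eq:subst}
b_0=B(x,b'),\qquad \phi=\lambda\,s(x,b')
\end{equation}
for a smooth, nowhere-zero complex function $\lambda$. Thus $(a,b,\phi)$ is
a smooth function of $x$ and of
\[
u:=(a',b')\in\RR^3\oplus\CC^3=\RR^9,\qquad
w:=(a_0,\lambda)\in\RR\oplus\CC=\RR^3.
\]

\smallskip
\emph{Step 3: the evolution equation.}
We have
\[
da=dt\wedge(\partial_ta'-d_ya_0)+d_ya',\qquad
db=dt\wedge(\partial_tb'-d_yb_0)+d_yb'.
\]
The map $\beta'\mapsto(dt\wedge\beta')^+$ is an isomorphism from the real
span of the $dy^j$ onto $\Lambda^+$, since a non-zero real anti-self-dual
form has non-zero square. So \eqref{eq:curv} can be solved for
$\partial_ta'$ and $\partial_tb'$ in terms of $x$, $a$, $b$, $\phi$, and
the $y$-derivatives of $a$ and $b$. Substituting \eqref{eq:subst} gives an
equation of the form \eqref{eq:CK} for $u$ and $w$.

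Next, the real-linear map $\eta\mapsto\rho(i\eta)\phi$ from $T^*_xX$ to
$W^-_x$ is an isomorphism, since $|\rho(i\eta)\phi|=|\eta|\,|\phi|$ and both
spaces have real dimension four. So \eqref{eq:eta} and \eqref{eq:subst}
give
\begin{equation}
\label{eq:H}
\eta=H(x,u,w,\partial u,\partial w),
\end{equation}
where $\partial$ stands for all first derivatives. The smooth maps $G$ and
$H$ depend only on the fixed data, the choice of $t$, and the chart of $N$.
They do not depend on $\eta$, on $E$, or on the monopole.

\smallskip
\emph{Step 4: counting.}
By \eqref{eq:H} and Lemma \ref{lem:CK} with $m=r+1$, the jet $j^r\eta$ is a
smooth function of $j^{r+1}(u|_{t=0})$ and $j^{r+1}w$. These range over an
open subset of a vector space of dimension
\[
9\binom{r+4}{3}+3\binom{r+5}{4}=\frac{3r+51}{r+1}\binom{r+4}{4}.
\]
For $r=48$ the factor is $195/49<4$, so this dimension is smaller than
$\dim J^r_{x_0}$. The image of the function is therefore a countable union
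of compact sets of measure zero. Let $\sN_{x_0}$ be the union of these
images over the four choices of $t$ and the countably many charts of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rankone}]
Let $\{x_n\}$ be a countable dense subset of $X$. The jet map
$\Omega^1(X,\RR)\to J^{48}_{x_n}$ is a continuous linear surjection onto a
finite-dimensional space, so it is open. The preimage of a compact set of
measure zero is thus closed and has empty interior. Hence the forms $\eta$
whose jet at some $x_n$ lies in $\sN_{x_n}$ make up a set of the first
category.

Suppose that there is an irreducible rank-one monopole for
$\vartheta_0+i\eta$. By Lemma \ref{lem:parallel}, the open set
$\{x\in U:b(x)\ne0\}$ is non-empty, so it contains some $x_n$. By
Proposition \ref{prop:count}, $\eta$ belongs to the first-category set just
described.
\end{proof}

\begin{rmk}
The count does not exclude the reducible monopoles, which give the
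Seiberg--Witten strata. When $b\equiv0$, equation \eqref{eq:null} places no
restriction on $\phi$, and $(a_0,\phi)$ supplies five free real functions
instead of three.
\end{rmk}

\begin{rmk}
Theorem \ref{thm:rankone} allows $\tau=0$, which gives the spin$^c$-ASD
equations of \cite{PT1}. So for any metric and a generic connection on
$\det W^+$, no irreducible anti-self-dual connection admits a harmonic
spinor of rank one. In \cite[Theorem A.1]{F} this conclusion is obtained
for simply connected $X$ and generic $(f,\vartheta)$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{A}
N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic
partial differential equations or inequalities of second order}, J. Math.
Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{BDE}
R. L. Bryant, M. Dunajski, and M. Eastwood, \emph{Metrisability of
two-dimensional projective structures}, J. Differential Geom. \textbf{83}
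(2009); arXiv:0801.0300.

\bibitem{F}
P. M. N. Feehan, \emph{Generic metrics, irreducible rank-one PU(2)
monopoles, and transversality}, Comm. Anal. Geom. \textbf{8} (2000),
905--967; arXiv:math/9809001.

\bibitem{FL}
P. M. N. Feehan and T. G. Leness, \emph{PU(2) monopoles. I: Regularity,
Uhlenbeck compactness, and transversality}, J. Differential Geom.
\textbf{49} (1998), 265--410; arXiv:dg-ga/9710032.

\bibitem{Fl}
A. Floer, \emph{The unregularized gradient flow of the symplectic action},
Comm. Pure Appl. Math. \textbf{41} (1988), 775--813.

\bibitem{KM}
B. Kruglikov and V. S. Matveev, \emph{The geodesic flow of a generic metric
does not admit nontrivial integrals polynomial in momenta}, Nonlinearity
\textbf{29} (2016); arXiv:1510.01493.

\bibitem{MS}
D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic
topology}, Amer. Math. Soc. Colloq. Publ. \textbf{52}, Providence, RI,
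2004.

\bibitem{PT1}
V. Ya. Pidstrigach and A. N. Tyurin, \emph{Invariants of the smooth
structure of an algebraic surface arising from the Dirac operator}, Russian
Acad. Sci. Izv. Math. \textbf{40} (1993), 267--351.

\bibitem{PT2}
V. Ya. Pidstrigach and A. N. Tyurin, \emph{Localisation of the Donaldson
invariants along the Seiberg--Witten classes}, arXiv:dg-ga/9507004.

\bibitem{S}
S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer.
J. Math. \textbf{87} (1965), 861--866.

\bibitem{T}
A. Teleman, \emph{Moduli spaces of $PU(2)$-monopoles}, Asian J. Math.
\textbf{4} (2000); arXiv:math/9906163.

\end{thebibliography}

\end{document}
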